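\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}

\title[General forms on complete intersections]{Maximal rank of general forms on arbitrary complete intersections and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any artinian complete intersection of $n$ forms of degree $d$ in characteristic zero, with socle degree $s$. We prove that multiplication by a general form of degree at least $(\frac13+\varepsilon)s$ has maximal rank on $A$ in every degree, provided $d$ and $n/\log d$ are large. We also obtain a smaller range, still linear in $s$, for all $n$ and $d$. Consequently, a complete intersection with one general generator of such a degree has the Weak Lefschetz Property in all degrees, whatever its generators of degree $d$ are. The main tool is an inequality for three ideals with product zero, proved with Frobenius powers.
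\end{abstract}
\maketitle

\section{Introduction}

It has been expected since \cite{RRR} that every graded artinian complete intersection $A$ over a field $k$ of characteristic zero has the \emph{Weak Lefschetz Property (WLP)}: multiplication by a general linear form $\ell$ has maximal rank in each degree. The \emph{Strong Lefschetz Property (SLP)}, which asks the same of all powers of $\ell$, is expected as well. Between the two lies the \emph{maximal rank property} of Migliore and Mir\'o-Roig \cite{MM}, in which $\ell^e$ is replaced by a general form of degree $e$.

All three hold for monomial complete intersections, and hence for general ones \cite{S,W,RRR}. For arbitrary complete intersections, the main result valid in every degree concerns three variables.

\begin{theorem}[\cite{HMNW} for $e=1$, \cite{Ma} for $e=2$]
On a complete intersection of codimension three, a general form of degree $e\le2$ has maximal rank in every degree.
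\end{theorem}

In more variables, work of Alzati and Re \cite{AR} and of Beorchia and Mir\'o-Roig \cite{BM} was recently extended by Boij, Migliore, Mir\'o-Roig and Nagel.

\begin{theorem}[\cite{BMMN1,BMMN2}]\label{known}
Let $A$ be a complete intersection of forms of degree $d\geq 2$ in at least four variables. Then $\times\ell\colon[A]_{j-1}\to[A]_j$ is injective for $j\le\frac{3d-1}2$.
\end{theorem}

The hardest multiplication maps are those centered at the middle of the Hilbert function, where source and target have the same dimension. This paper is about such maps. Our main result is the following.

\begin{theorem}\label{main}
Let $A=k[x_1,\dots,x_n]/(f_1,\dots,f_n)$, $n\ge2$, be any artinian complete intersection of forms of degree $d\ge2$, and let $s=n(d-1)$. Multiplication by a general form of degree $e$ has maximal rank in every degree of $A$ in each of the following cases.
\begin{itemize}
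\item[(a)] $e\ge(\frac13+\varepsilon)s$, $d\ge N$ and $n\ge N\log d$, where $N$ depends only on $\varepsilon>0$.
\item[(b)] $e\ge\frac57s$ and $n,d\ge N_0$, where $N_0$ is an absolute constant.
\item[(c)] $e\ge\min\{s-2d+2,\ \frac{49}{50}s+1\}$, with no condition on $n$ and $d$.
\end{itemize}
\end{theorem}

The SLP predicts that $\ell^{s-2t}$ maps $[A]_t$ isomorphically onto $[A]_{s-t}$. Part (a) provides such an isomorphism for all $t$ up to almost $s/3$, using a general form instead of a power. The theorem does not settle the Lefschetz conjectures. The WLP is the case $e=1$, and our method stops at $e=s/3$ (Remark \ref{barrier}).

The theorem does give the full WLP as soon as a single generator is general and of suitable degree.

\begin{corollary}\label{wlp}
Let $f_1,\dots,f_n\in k[x_0,\dots,x_n]$ be any regular sequence of forms of degree $d$. Let $g$ be a general form of degree $e$, with $n,d,e$ as in Theorem \ref{main}. Then $k[x_0,\dots,x_n]/(f_1,\dots,f_n,g)$ has the WLP.
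\end{corollary}

For $e>s$ this is elementary and holds for every $g$ that completes the regular sequence. In codimension three, Watanabe \cite{W2} proved it for $e\ge s-1$. Section \ref{appl} contains two further applications:
\begin{itemize}
\item the existence of relatively compressed Gorenstein quotients of arbitrary complete intersections;
\item a nondegeneracy property of the Yukawa coupling of every smooth hypersurface.
\end{itemize}

The proof has two parts. First we differentiate a kernel element with respect to the coefficients of the general form. This device is familiar from the Grauert--M\"ulich theorem and from \cite{BFP,FP}. It produces two large ideals $T\subseteq J$ with $TJ^2=0$. We then show that three ideals with product zero cannot all be large (Proposition \ref{three}). For this we rescale Frobenius powers, as one does for Hilbert--Kunz density functions \cite{T}, to turn ideals into subsets of a cube and products into sums. We rely on the Eisenbud--Green--Harris theorem, proved in the recent preprint \cite{O}, and on a theorem of B.~Wang and R.~Wang \cite{WW}.

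\section{Background}

Throughout, $R=k[x_1,\dots,x_n]$, and $A$, $d$, $s$ are as in Theorem \ref{main}. Ranks do not change under field extension, so we may take $k$ algebraically closed. Put $h_j=\dim[A]_j$. This is the number of monomials of degree $j$ with all exponents less than $d$. The sequence $(h_j)$ is symmetric and log-concave.

By Bertini's theorem we may choose the generators so that
\[
C=R/(f_1,\dots,f_{n-1})
\]
is the coordinate ring of a reduced set $Z\subset\PP^{n-1}$ of $d^{n-1}$ points. We fix coordinates for each point, so that forms can be evaluated on $Z$. The points impose independent conditions on forms of degree $s$.

\begin{remark}\label{reduce}
For $e>s$ there is nothing to prove. For $e\le s$ set
\[
t=\Big\lfloor\frac{s-e}2\Big\rfloor,\qquad t'=\Big\lceil\frac{s-e}2\Big\rceil .
\]
A form $g$ of degree $e$ that is injective on $[A]_t$ has maximal rank in every degree. Indeed, it is injective in lower degrees because the socle lies in degree $s$. By duality it is then surjective onto $[A]_j$ for $j\ge s-t$.
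\end{remark}

\begin{definition}
The \emph{density} of a homogeneous ideal $I\subseteq A$ in degree $j$, $0\le j\le s$, is $\delta_I(j)=\dim[I]_j/h_j$.

A \emph{lex order ideal} is a set $O$ of monomials with exponents less than $d$ that is closed under taking divisors, and whose part $O_j$ of each degree $j$ consists of the lexicographically smallest such monomials. Here $x_1>\dots>x_n$.
\end{definition}

\begin{theorem}[\cite{O}, together with \cite{CL}]\label{egh}
For every homogeneous ideal $I\subseteq A$ there is a lex order ideal $O$ with $|O_j|=\dim[A/I]_j$ for all $j$.
\end{theorem}

A product of chains has the normalized matching property \cite[Chapter 4]{E}, so $|O_j|/h_j$ is non-increasing in $j$. Hence
\begin{equation}\label{mono}
\delta_I(j)\ \text{ is non-decreasing in } j .
\end{equation}

We will average densities as follows. For $0<\lambda<\frac12$, let $\theta=\theta(\lambda)>0$ be the number for which the distribution function
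\[
G_\lambda(x)=\frac{1-\exp(-\theta x)}{1-\exp(-\theta)},\qquad 0\le x\le1,
\]
has mean $\lambda$. Thus $\lambda=\theta^{-1}-(\exp\theta-1)^{-1}$, and $\theta$ is continuous and decreasing in $\lambda$. Let $\mu_\lambda$ be the law of a vector $\alpha\in[0,1]^n$ with independent coordinates distributed as $G_\lambda$. Write
\[
|\alpha|=\sum_i\alpha_i,\qquad X(\alpha)=\sum_i\lfloor d\alpha_i\rfloor,
\]
so that $0\le d|\alpha|-X(\alpha)<n$. Under $\mu_\lambda$, the probability that $X=j$ is proportional to $h_jq^j$, where $q=\exp(-\theta/d)$.

\begin{theorem}[\cite{WW}]\label{mix}
Given three distributions on $[0,1]$ with decreasing densities and with means adding up to $1$, there are random variables with these distributions whose sum is identically $1$.
\end{theorem}

Suppose $\lambda_1+\lambda_2+\lambda_3=1$. Taking $n$ independent copies of such a triple, we obtain random vectors $\alpha^1,\alpha^2,\alpha^3$ with laws $\mu_{\lambda_1},\mu_{\lambda_2},\mu_{\lambda_3}$ and sum $(1,\dots,1)$. We call this a \emph{splitting of type $(\lambda_1,\lambda_2,\lambda_3)$}.

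We also need a strict form of \eqref{mono}. Let $m_\lambda$ be the median of $G_\lambda$. For $\lambda<\lambda'$ put
\[
\kappa(\lambda,\lambda')=2G_{\lambda'}(m_\lambda)<1 .
\]
The quotient of the densities of $G_{\lambda'}$ and $G_\lambda$ is increasing, and therefore so is $G_{\lambda'}/G_\lambda$. In particular, $G_{\lambda'}/G_\lambda\le\kappa(\lambda,\lambda')$ on $(0,m_\lambda]$.

\begin{lemma}\label{decay}
Consider a sequence of lex order ideals $O$ with $n,d\to\infty$, and put $\pi_i=|O_i|/h_i$. Let $j/s\to\lambda$ and $j'/s\to\lambda'$, where $0<\lambda<\lambda'<\frac12$, and write $\kappa=\kappa(\lambda,\lambda')$.
\begin{itemize}
\item[(i)] $h_j/h_{j'}\to0$.
\item[(ii)] If $0<\pi_j\le\frac12$, then $\pi_{j'}\le(\kappa+o(1))\pi_j$.
\item[(iii)] If $0<\pi_j<d^{-L}$ for a fixed integer $L\geq0$, then $\pi_{j'}\le(\kappa^L+o(1))\pi_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\mu_\lambda$, the variable $X/s$ tends to $\lambda$ in probability. Its distribution is unimodal, so its mode is $(\lambda+o(1))s$. Otherwise an interval carrying most of the mass would have a disjoint translate, nearer to the mode, of at least the same mass. Applying this to parameters slightly smaller and slightly larger than $\lambda$, we get
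\begin{equation}\label{ratio}
d\log(h_m/h_{m-1})\to\theta(\lambda)\quad\text{whenever } m/s\to\lambda .
\end{equation}
Together with log-concavity, this gives (i).

Let $F_j(b)$ be the proportion of the $h_j$ monomials of degree $j$ in which the exponent of $x_1$ is less than $b$. By \eqref{ratio} in $n-1$ variables,
\begin{equation}\label{marginal}
F_j(b)=(1+o(1))\,G_\lambda(b/d)\quad\text{uniformly for }1\le b\le d,
\end{equation}
and similarly for $j'$.

Let $a$ be the largest exponent of $x_1$ in $O_j$. Then $O_j$ contains all monomials with a smaller exponent of $x_1$. Since $j\ge d$, no monomial of $O_{j'}$ has a larger one. The monomials $v$ in $x_2,\dots,x_n$ with $x_1^av\in O$ form a lex order ideal $O'$, with proportions $\pi'_i$. Put $w=\pi'_{j-a}$, so that $\pi'_{j'-a}\le w$. Then
\[
\pi_j=(1-w)F_j(a)+wF_j(a+1),\qquad
\pi_{j'}\le(1-w)F_{j'}(a)+wF_{j'}(a+1).
\]
If $\pi_j\le\frac12$, then $(a+1)/d\le m_\lambda+o(1)$, and (ii) follows from \eqref{marginal}.

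We prove (iii) by induction on $L$. The case $L=0$ is monotonicity. If $L\ge1$, then $\pi_j<1/d\le F_j(1)$, which forces $a=0$. Hence $\pi_j=F_j(1)\pi_j'$ and $\pi_{j'}=F_{j'}(1)\pi'_{j'}$. Now $\pi'_j<d^{1-L}$ and $F_{j'}(1)\le(\kappa+o(1))F_j(1)$, so the induction hypothesis for $O'$ finishes the proof.
\end{proof}

\section{The basic construction}

We begin with the ideals that a failure of maximal rank would produce.

\begin{lemma}\label{derive}
Suppose that a general form of degree $e\le s$ is not injective on $[A]_t$. After extending $k$, there are homogeneous ideals $T\subseteq J$ of $A$ such that
\begin{itemize}
\item[(a)] $TJ^2=0$;
\item[(b)] $B=A/J$ is Gorenstein of socle degree $s-t=e+t'$;
\item[(c)] $\dim[T]_t\ge\dim[B]_{t'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g=\sum c_mx^m$ be the form of degree $e$ with indeterminate coefficients, and extend scalars to the field they generate. By assumption $gu=0$ for some nonzero $u\in[A]_t$. For a form $v=\sum v_mx^m$ of degree $e$, the operator $\partial_v=\sum v_m\,\partial/\partial c_m$ acts on coefficients. It is a derivation of $A$ with $\partial_vg=v$. Therefore
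\begin{equation}\label{diff}
vu+g\,\partial_vu=0 .
\end{equation}
Let $J=0:u$, and let $T$ be generated by all the $\partial_vu$. Then (b) holds.

Multiplying \eqref{diff} by $u$ gives $vu^2=0$ for all $v$. Since $2t+e\le s$, this forces $u^2=0$. Differentiating, we get $u\,\partial_vu=0$, so $T\subseteq J$. For $w\in J$ we have $w\,\partial_vu=-u\,\partial_vw$, and this element is annihilated by $J$. This proves (a).

Finally, \eqref{diff} shows that $g[T]_t=u[R]_e$. This space has dimension $\dim[B]_e=\dim[B]_{t'}$, which gives (c).
\end{proof}

The next inequality is our main tool. We write $\Ex[\,\varphi\,;E\,]$ for the integral of $\varphi$ over an event $E$.

\begin{proposition}\label{three}
Let $I_1,I_2,I_3\subseteq A$ be homogeneous ideals with $I_1I_2I_3=0$. Let $(\alpha^1,\alpha^2,\alpha^3)$ be a splitting, and put $\delta_\nu=\delta_{I_\nu}(X(\alpha^\nu))$. Then
\begin{equation}\label{basic}
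\Ex\,\delta_1+\Ex\,\delta_2+\Ex\,\delta_3\le2 .
\end{equation}
More generally, let $E_\nu$ be the event that $|\alpha^\nu|$ lies in a given interval. If $\Pb(E_2\cap E_3\mid\alpha^1)\ge\rho$ on $E_1$, then
\begin{equation}\label{refined}
\rho\,\Ex[\delta_1;E_1]\le\Ex[1-\delta_2;E_2]+\Ex[1-\delta_3;E_3].
\end{equation}
\end{proposition}

\begin{proof}
It is enough to prove \eqref{refined}. The algebraic data are defined over a finitely generated $\mathbb Z$-algebra. Specializing to a general closed point preserves the Hilbert functions, the relation $I_1I_2I_3=0$ and the reducedness of $Z$. So for this proof we may take $k$ algebraically closed of characteristic $p>0$. Let $Q$ be a power of $p$, and put $\fq=(f_1^Q,\dots,f_n^Q)$. We keep $n$ and $d$ fixed and let $Q\to\infty$.

Order $\mathbb N^{n-1}$ degree-lexicographically. For $a\in\mathbb N^{n-1}$, let $\mathcal F^a\subseteq R$ be the ideal generated by the products $f_1^{b_1}\cdots f_{n-1}^{b_{n-1}}$ with $b\ge a$. Since the $f_i$ form a regular sequence, $\mathcal F^a/\mathcal F^{>a}\cong C(-d|a|)$. For a homogeneous ideal $\fa\subseteq R$, let $\fa_a\subseteq C$ be the image of $\fa\cap\mathcal F^a$. Then
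\[
\dim[\fa]_m=\sum_a\dim[\fa_a]_{m-d|a|}\qquad\text{and}\qquad \fa_a\,\fa'_b\subseteq(\fa\fa')_{a+b}.
\]
We have $\fq_a=f_n^QC$ if all $a_i<Q$, and $\fq_a=C$ otherwise. The inclusions $\supseteq$ are clear, and equality follows by comparing Hilbert series.

Let $I\subseteq A$ be a homogeneous ideal, and let $\fa$ be the $Q$-th Frobenius power of its preimage in $R$. For $\xi\in Z$, call a pair $(a,j)$ \emph{present at $\xi$} if some element of $[\fa_a]_j$ does not vanish at $\xi$. Let $\Omega_\xi(I)$ be the set of $\alpha\in[0,1)^n$ for which
\[
\big((\lfloor Q\alpha_1\rfloor,\dots,\lfloor Q\alpha_{n-1}\rfloor),\ \lfloor dQ\alpha_n\rfloor\big)
\]
is present at $\xi$.

\medskip
\noindent\underline{Claim 1}: \emph{For each $\xi$, almost surely $\alpha^\nu\notin\Omega_\xi(I_\nu)$ for some $\nu$.}
\medskip

Almost surely no coordinate of any $\alpha^\nu$ is rational. The three associated pairs then add up to a pair $(a,j)$ with all $a_i<Q$ and $j<dQ$. The product of the three Frobenius powers lies in $\fq$. If all three pairs were present at $\xi$, multiplying would give an element of $[\fq_a]_j=[f_n^QC]_j=0$ that does not vanish at $\xi$. This is absurd.

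\medskip
\noindent\underline{Claim 2}: \emph{For every bounded piecewise continuous function $\psi$,}
\[
\lim_{Q\to\infty}\frac1{|Z|}\sum_{\xi\in Z}\int_{\Omega_\xi(I)}\psi(d|\alpha|)\,d\alpha
=\int_{[0,1)^n}\delta_I(X(\alpha))\,\psi(d|\alpha|)\,d\alpha .
\]

Let $N(a,j)$ be the number of points at which $(a,j)$ is present. It is non-decreasing in $j$. Evaluation on $Z$ is injective on $C$, and forms of degree $s$ separate the points of $Z$. Hence
\[
N(a,j-s)\le\dim[\fa_a]_j\le N(a,j).
\]
So for each $a$, the equality $\dim[\fa_a]_j=N(a,j)$ fails for at most $s|Z|$ values of $j$. Also, $C/f_n^QC$ vanishes in degrees $\ge dQ+s$. Each pair $(a,j)$ corresponds to a cell of volume $1/(dQ^n)$, on which $d|\alpha|=(d|a|+j)/Q+O(1/Q)$. Since $|Z|=d^{n-1}$, the average in the claim equals
\[
\frac1{d^nQ^n}\sum_m\dim[\fa/\fq]_m\,\psi(m/Q)+o(1).
\]
The Frobenius of $R$ is flat, so the Hilbert series of $\fa/\fq$ is
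\[
(1+z+\dots+z^{Q-1})^n\sum_j\dim[I]_j\,z^{Qj}.
\]
The limit is therefore $d^{-n}\sum_j\dim[I]_j\int_{[0,1]^n}\psi(j+|y|)\,dy$. This is the integral in the claim, because the set $\{X=j\}$ consists of $h_j$ cubes of side $1/d$.

\medskip
By Claim 1 and the hypothesis on $\rho$, for each $\xi$ we have
\[
\rho\,\Pb\big(\alpha^1\in\Omega_\xi(I_1),\,E_1\big)\le\sum_{\nu=2,3}\Pb\big(\alpha^\nu\notin\Omega_\xi(I_\nu),\,E_\nu\big).
\]
Average over $\xi$ and let $Q\to\infty$. The density of $\mu_\lambda$ depends only on $|\alpha|$, so Claim 2 applies to each term and gives \eqref{refined}.
\end{proof}

\section{Main Theorem}

When $t'$ is less than $d$, the points of $Z$ give a direct argument.

\begin{lemma}\label{points}
If $t'\le d-1$, then a general form of degree $e$ is injective on $[A]_t$.
\end{lemma}

\begin{proof}
Since $[C]_{t'}=[R]_{t'}$, there is a subset $S\subseteq Z$ for which evaluation $[R]_{t'}\to k^S$ is bijective. Put $m=t+t'-d<t'$. No $w\in[R]_m$ is nonzero at exactly one point of $S$, for otherwise $w[R]_{t'-m}$ would be one-dimensional. Hence the annihilator of the image of $[R]_m$ in $k^S$ lies in no coordinate hyperplane.

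As $f_n$ has no zero on $S$, there are therefore nonzero scalars $c_\xi$, $\xi\in S$, with $\sum c_\xi f_n(\xi)w(\xi)=0$ for all $w\in[R]_m$. Then $v\mapsto\sum c_\xi v(\xi)$ is a linear functional on $[A]_{t+t'}$. By duality it is multiplication by some $g\in[A]_e$, followed by $[A]_s\cong k$.

Suppose $gu=0$ with $u\in[A]_t=[R]_t$. Pairing with $[R]_{t'}$ shows that $u$ vanishes on $S$. So does $u[R]_{t'-t}$, and thus $u=0$. Injectivity is an open condition on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that maximal rank fails. By Remark \ref{reduce} we obtain $T$, $J$ and $B$ as in Lemma \ref{derive}. Put $\pi_j=\dim[B]_j/h_j$ and $\pi=\pi_{t'}>0$. Since $h_t\le h_{t'}$, Lemma \ref{derive}(c) and \eqref{mono} give
\begin{equation}\label{setup}
\delta_T(j)\ge\pi\ \text{ for } j\ge t,\qquad \pi_j\le\pi\ \text{ for } j\ge t' .
\end{equation}
As $T\subseteq J$, we have $\pi\le\delta_T(t')\le1-\pi$. So $\pi\le\frac12$.

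\medskip
\noindent\textbf{Parts (a) and (b).} If either is false, there is a sequence of counterexamples with $n,d\to\infty$ and $t/s\to\tau<\frac13$. In case (a) we may assume $n/\log d\to\infty$, and in case (b) we have $\tau\le\frac17$.

\medskip
\noindent\underline{Claim 1}: \emph{If $\tau<\lambda<\frac13$, then $\pi_{\lceil\lambda s\rceil}\ge(\frac12-o(1))\pi$.}
\medskip

Take a splitting of type $(\frac13,\frac13,\frac13)$. By swapping $\alpha^2_i$ and $\alpha^3_i$ at random, we may assume that both have conditional mean $(1-\alpha^1_i)/2$ given $\alpha^1$. Fix $0<\eta<\frac13-\lambda$ and consider the events
\[
E_1=\{|\alpha^1|\le(\tfrac13+\eta)n\},\qquad E_\nu=\{|\alpha^\nu|\ge(\tfrac13-\eta)n\}\quad(\nu=2,3).
\]
Given $\alpha^1$, each of $|\alpha^2|$ and $|\alpha^3|$ is a sum of $n$ independent variables in $[0,1]$. On $E_1$ its conditional mean is at least $(\frac13-\frac\eta2)n$. By Chebyshev's inequality we can take $\rho=1-o(1)$.

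Apply \eqref{refined} to $T,J,J$. By \eqref{setup} and the law of large numbers, the left side is at least $(1-o(1))\pi$. For $\nu=2,3$, on $E_\nu$ we eventually have $X(\alpha^\nu)\ge(\frac13-\eta)nd-n\ge\lambda s$. So the right side is at most $2\pi_{\lceil\lambda s\rceil}$.

\medskip
\noindent\underline{Claim 2}: \emph{$\tau>\frac17$. In particular, part (b) holds.}
\medskip

One checks that $\theta(\frac17)>6.9$ and $\theta(\frac13)<2.2$. Hence $m_{1/7}<(\log2)/6.9<0.101$ and $G_{1/3}(0.101)<0.23$. Thus $\kappa(\frac17,\lambda)<\frac12$ for $\lambda<\frac13$ close enough to $\frac13$. If $\tau\le\frac17$, then Lemma \ref{decay}(ii) with $j=\max\{t',\lceil s/7\rceil\}$ contradicts Claim 1.

\medskip
From now on we are in case (a), with $\frac17<\tau<\frac13$.

\medskip
\noindent\underline{Claim 3}: \emph{$\pi\ge\exp(-o(n))$.}
\medskip

Fix $\lambda\in(\tau,\frac13)$ and an integer $L$ with $\kappa(\tau,\lambda)^L<\frac12$. By Lemma \ref{decay}(iii) and Claim 1, eventually $\pi\ge d^{-L}$. Now use $\log d=o(n)$.

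\medskip
We finish with an unequal splitting, which lets us use the symmetry of the Hilbert function of $B$. Since $0<\tau<\frac13$, we can choose
\[
\max\{\tau,\tfrac14\}<\lambda_1<\tfrac{1+\tau}4,\qquad \lambda_3=1-2\lambda_1 .
\]
Then $\frac{1-\tau}2<\lambda_3<\min\{\frac12,1-2\tau\}$. Take a splitting of type $(\lambda_1,\lambda_1,\lambda_3)$ and write $X_\nu=X(\alpha^\nu)$. By \eqref{basic} and \eqref{setup},
\begin{equation}\label{last}
(1-o(1))\,\pi\le\Ex\,\pi_{X_2}+\Ex\,\pi_{X_3}.
\end{equation}

Fix $\lambda\in(\tau,\lambda_1)$ and $\lambda'\in(\frac{1-\tau}2,\lambda_3)$. By Hoeffding's inequality, $\Pb(X_2<\lambda s)$ and $\Pb(X_3<\lambda's)$ are exponentially small in $n$. By Claim 3 they are $o(\pi)$. Lemma \ref{decay}(ii) now gives
\[
\Ex\,\pi_{X_2}\le(\kappa(\tau,\lambda)+o(1))\,\pi .
\]
Next let $j=\lceil\lambda's\rceil$ and $j^*=s-t-j$. The limit of $j^*/s$ lies strictly between $\tau$ and $\lambda'$. Since $\dim[B]_j=\dim[B]_{j^*}$, we get from \eqref{setup} and Lemma \ref{decay}(i) that
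\[
\pi_j=\pi_{j^*}\,h_{j^*}/h_j\le\pi\,h_{j^*}/h_j=o(\pi).
\]
Hence $\Ex\,\pi_{X_3}=o(\pi)$. Then \eqref{last} gives $1\le\kappa(\tau,\lambda)$, a contradiction. This proves (a).

\medskip
\noindent\textbf{Part (c).} By Lemma \ref{points} we may assume $d\le t'\le s/100$, so that $n>100$. Let $X=X(\alpha)$, where $\alpha$ has law $\mu_{1/3}$, and let $q=\exp(-\theta(\frac13)/d)$. By \eqref{basic},
\begin{equation}\label{sym}
\Ex\,\delta_T(X)\le2\,\Ex\,\pi_X .
\end{equation}
The variable $X$ is a sum of $n$ independent terms in $[0,d-1]$, each of mean at least $\frac d3-\frac12\ge\frac{d-1}6$. Hoeffding's inequality gives $\Pb(X\le s/50)<0.02$. So the left side of \eqref{sym} is at least $0.98\pi$.

The standard deviation $\sigma$ of $X$ is at most $s/20$. The mode of a unimodal distribution on $\mathbb Z$ is within $\sqrt3\,\sigma+1$ of its mean (apply \cite{JR} after adding a uniform variable on $[-\frac12,\frac12]$). Therefore $h_mq^m$ is non-decreasing for $m\le s/50$.

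\medskip
\noindent\underline{Claim 4}: \emph{$\Ex[\pi_X;X<t']\le0.02\pi$.}
\medskip

For $j<t'$ we have $s-t-j>e$. By symmetry and \eqref{mono},
\[
\dim[B]_j=\dim[B]_{s-t-j}\le\pi_eh_{t+j}=\pi h_{t'}\,h_{t+j}/h_{t+t'} .
\]
Hence $q^j\dim[B]_j\le\pi h_{t'}q^{t'}\le\pi h_{t'+j}q^{t'+j}$. Summing over $j<t'$ bounds the expectation by $\pi\,\Pb(X\le s/50)$.

\medskip
\noindent\underline{Claim 5}: \emph{$\Ex[\pi_X;X\ge t']\le0.4\pi$.}
\medskip

Let $O$ be the lex order ideal given by Theorem \ref{egh} for $J$. Let $x_l$ be the first variable that occurs in $O_{t'}$, and let $a\ge1$ be its largest exponent there. Since $t'\ge d$, every monomial of $O$ of degree at least $t'$ avoids $x_1,\dots,x_{l-1}$ and has exponent at most $a$ in $x_l$. With $p_0=(1-q)/(1-q^d)$, this gives
\[
\Ex[\pi_X;X\ge t']\le M:=p_0^{\,l-1}\min\{1,(a+1)p_0\}.
\]
As $O_{s-t}\ne\emptyset$, it also gives $l-1\le n/100$.

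Choose uniformly a monomial of degree $t'$, with exponents less than $d$, in at least $99n/100$ variables. The exponent of the first variable has a non-increasing distribution with mean at most $r/2$, where $r=2(d-1)/99$. This distribution is a mixture of uniform distributions on sets $\{0,\dots,m\}$, with $\Ex\,m\le r$. For $b\ge1$, the exponent is therefore less than $b$ with probability at least $\Ex\frac b{b+m}\ge\frac b{b+r}$.

The set $O_{t'}$ contains all such monomials that avoid $x_1,\dots,x_{l-1}$ and have exponent less than $a$ in $x_l$. Conditioning on one variable at a time, we get
\[
\pi^{-1}\le(1+r)^{l-1}(1+r/a).
\]
Put $W=(1+4r)^{l-1}(1+4r/a)$. Expanding the products shows that $W\ge4\pi^{-1}-3\ge\frac52\pi^{-1}$. So it suffices to show that $MW\le1$.

Let $y=4rp_0$. From $\theta(\frac13)<2.2$ we get $p_0\le2.475/d$, so $y\le0.2$. If $l=1$, then $\pi\le\frac12$ forces $a\le r$, and $MW\le2p_0(a+4r)\le\frac52y<1$. If $l\ge2$, then $MW\le(p_0+y)^{l-1}(1+2y)$. The pair $(p_0,y)$ is bounded by $(0.751,0.061)$ for $d=2$, by $(0.585,0.095)$ for $d=3$, and by $(0.476,0.2)$ for $d\ge4$. In each case $(p_0+y)(1+2y)<1$. This proves Claim 5.

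\medskip
By Claims 4 and 5, inequality \eqref{sym} gives $0.98\pi\le0.84\pi$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{barrier}
The constant $\frac13$ is the limit of this argument. If $t>s/3$, then any product of three elements of degree at least $t$ vanishes for degree reasons. Lemma \ref{derive}(a) then says nothing about $J$ in these degrees.
\end{remark}

\section{Applications}\label{appl}

\subsection{The Weak Lefschetz Property}

\begin{proof}[Proof of Corollary \ref{wlp}]
Let $\ell$ be a linear nonzerodivisor on $D=k[x_0,\dots,x_n]/(f_1,\dots,f_n)$, and put $A=D/\ell D$. The image of $g$ in $A$ is a general form, so Theorem \ref{main} gives
\[
\dim[D/(g,\ell)]_j=\max\{0,\ h_j-h_{j-e}\}.
\]
Since $g$ is a nonzerodivisor on $D$, the first difference of the Hilbert function of $D/gD$ is $h_j-h_{j-e}$. Hence $\ell$ has maximal rank on $D/gD$ in every degree.
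\end{proof}

\subsection{Relatively compressed Gorenstein algebras}

A Gorenstein quotient of $A$ of socle degree $c$ has Hilbert function at most $\min\{h_j,h_{c-j}\}$. Quotients with maximal Hilbert function are called \emph{relatively compressed}. They were studied in \cite{MMN}, mainly for general complete intersections. Theorem \ref{main} shows that the bound is attained for special ones too.

\begin{corollary}
If $e=s-c$ is as in Theorem \ref{main}, then $A$ has a Gorenstein quotient of socle degree $c$ with Hilbert function $\min\{h_j,h_{c-j}\}$. In case (a) this applies to every $c\le(\frac23-\varepsilon)s$.
\end{corollary}

\begin{proof}
Take $A/(0:g)$ for a general form $g$ of degree $e$. Its dimension in degree $j$ is the rank of $\times g\colon[A]_j\to[A]_{j+e}$, and $h_{j+e}=h_{c-j}$.
\end{proof}

\subsection{Jacobian ideals}

Let $Y\subset\PP^{m+1}_{\mathbb C}$ be a smooth hypersurface of degree $b\ge m+2$, with $m\ge1$. A first-order deformation $\zeta$ of $Y$ in $\PP^{m+1}$ gives, by iterated cup product, the Yukawa coupling $\zeta^m\colon H^{m,0}(Y)\to H^{0,m}(Y)$.

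\begin{corollary}
For every such $Y$ there are first-order deformations $\zeta_1,\dots,\zeta_r$ for which $\zeta_1^m+\dots+\zeta_r^m$ is an isomorphism.
\end{corollary}

\begin{proof}
The Jacobian ring $A$ of $Y$ has $n=m+2$ and $d=b-1$. Griffiths' description \cite[Chapter 6]{V} identifies $\zeta$ with an element of $[A]_b$. Up to a nonzero constant, it identifies the coupling with $\times\zeta^m\colon[A]_{b-n}\to[A]_{s-(b-n)}$. Since $b-n\le d-1$, Lemma \ref{points} shows that a general form of degree $mb$ is an isomorphism between these spaces. Every such form is a sum of $m$-th powers of forms of degree $b$.
\end{proof}

For plane curves this recovers a theorem of Favale and Pirola \cite{FP}. For $m\ge2$ the SLP would allow $r=1$, which we do not prove.

\end{document}
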